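\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gd}{\Gamma_{\mathrm{div}}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rqu}[thm]{Remark}

\begin{document}

\title{R\'emond's conjecture for numbers defined by few radicals}
\author{Claude}
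\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gd$ be the division group of a finitely generated subgroup $\Gamma\subset\Qb^*$.
We show that if $\alpha\in\Qb^*\setminus\Gd$ is a root of a polynomial of degree $d$ whose coefficients are linear combinations, over $\Q(\mu_\infty,\Gamma)$, of $N$ elements of $\Gd$, then $h(\alpha)\geq c\,d^{-1}(N\log 3d)^{-\kappa}$, where $c$ and $\kappa$ depend only on $\Gamma$.
This gives the weak form of R\'emond's conjecture, in every degree, for minimal polynomials with $N\leq d^{o(1)}$.
In degree one it removes the hypothesis on conjugates from a theorem of Plessis.
For radicals of prime order $\ell$ we obtain a lower bound independent of $N$ and $\ell$ in the whole range $N\leq \ell/(200\log\ell)$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{R\'emond's conjecture}
We regard $\Qb$ as a subfield of $\C$. We write $h$ for the absolute logarithmic Weil height, $\mu_n$ for the group of $n$-th roots of unity and $\mu_\infty$ for the group of all roots of unity.
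As in \cite{Plessis}, the phrase \emph{small points of $X$ lie in $Y$} means that $h$ has a positive lower bound on $X\setminus Y$.

In the whole paper, $\Gamma\subset\Qb^*$ is a finitely generated group of rank $b$, and $\Gd$ is the group of algebraic numbers having a positive power in $\Gamma$. We put
\[ K_\Gamma=\Q(\mu_\infty,\Gamma),\qquad L_\Gamma=\Q(\Gd). \]
If $b>0$, the height takes arbitrarily small positive values on $\Gd$.
R\'emond expects a Lehmer-type bound to hold over $L_\Gamma$ once this group is removed.

\begin{conj}[{\cite[Conjecture 3.4]{Remond}}]\label{conj}
For $\alpha\in\Qb^*\setminus\Gd$, put $d=[L_\Gamma(\alpha):L_\Gamma]$. The following bounds hold with positive constants independent of $\alpha$.
\begin{enumerate}[(i)]
\item Strong form: $h(\alpha)\geq c(\Gamma)/d$.
\item Weak form: $h(\alpha)\geq c(\Gamma,\varepsilon)/d^{1+\varepsilon}$ for each $\varepsilon>0$.
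\item Degree one form: $h(\alpha)\geq c(\Gamma)$ if $d=1$.
\end{enumerate}
\end{conj}

In rank $0$, (iii) is due to Amoroso and Dvornicich \cite{ADv} and (ii) to Amoroso and Zannier \cite{AZ}.
In positive rank, most results restrict the orders of the radicals.
Amoroso \cite{Amoroso} and Plessis \cite{Plessis22} treated $p$-power roots of one number.
Conti, Del Corso, Plessis and Terracini \cite{CDPT} recently treated any $\Gamma$ and roots whose orders involve a fixed finite set of primes, under a mild local condition.
Pottmeyer \cite{Pottmeyer} proved a consequence of (iii), the freeness of $L_\Gamma^*/\Gd$, and Checcoli and Dill \cite{CD} extended this to almost split semiabelian varieties.

Plessis \cite{Plessis} allows all orders and restricts the number of radicals instead.
Let $l_N(\Gamma)$ be the set of sums $x_1\gamma_1+\dots+x_N\gamma_N$ with $x_j\in K_\Gamma$ and $\gamma_j\in\Gd$; its elements are said to have \emph{length} at most $N$.
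Let $U(\Gamma)$ be the set of $\alpha\in\Qb^*$ whose conjugates over $K_\Gamma$ all have the same modulus.

\begin{thm}[{\cite[Theorem 1.8]{Plessis}}]\label{thm plessis}
For each $N$, small points of $l_N(\Gamma)\cap U(\Gamma)$ lie in $\Gd$.
\end{thm}

He removes $U(\Gamma)$ from this statement when all conjugates of all elements of $\Gamma$ have modulus $1$, and conjectures that it can always be replaced by an equidistribution hypothesis \cite[Corollary 1.9 and Conjecture 1.4]{Plessis}.

\subsection{Statement of results}
Our main theorem needs no hypothesis on the conjugates. It applies in every degree over $L_\Gamma$, and it is polynomial in the number of radicals.

\begin{thm}\label{thm main}
There are $c>0$, depending only on $\Gamma$, and $\kappa>0$, depending only on $b$, with the following property.
Let $s,d,\Delta$ be positive integers and let $\bg\in\Gd^s$.
Let $P\in K_\Gamma[X_1,\dots,X_s,Y]$ have degree at most $\Delta$ in each $X_i$ and at most $d$ in $Y$, and assume that $P(\bg,Y)\neq0$.
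Then every root $\alpha\in\Qb^*\setminus\Gd$ of $P(\bg,Y)$ satisfies
\[ h(\alpha)\geq \frac{c}{d\,\bigl(s\log (3d\Delta)\bigr)^{\kappa}}. \]
\end{thm}

Say that a polynomial has length at most $N$ if it equals $\gamma_1P_1+\dots+\gamma_NP_N$ with $\gamma_j\in\Gd$ and $P_j\in K_\Gamma[Y]$.
The case $\Delta=1$ gives a bound of Dobrowolski type.

\begin{cor}\label{cor weak}
If $\alpha\in\Qb^*\setminus\Gd$ is a root of a nonzero polynomial of degree $d$ and length at most $N$, then $h(\alpha)\geq c\,d^{-1}(N\log3d)^{-\kappa}$.
In particular, for any fixed $N_0$ and $\varepsilon$, the inequality of Conjecture \ref{conj} (ii) holds for all $\alpha$ whose minimal polynomial over $L_\Gamma$ has length at most $N_0d^{\varepsilon/(2\kappa)}$.
\end{cor}

Since $\Delta$ enters only through its logarithm, the theorem also reaches numbers of very large length.
Say that $\alpha$ is \emph{computable in $N$ steps} if there are $z_1,\dots,z_N=\alpha$ such that each $z_i$ is the sum, difference, product or quotient of two elements of $K_\Gamma\cup\Gd\cup\{z_1,\dots,z_{i-1}\}$.

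\begin{cor}\label{cor one}
There is $c'=c'(\Gamma)>0$ such that for $\alpha\in L_\Gamma^*\setminus\Gd$:
\begin{enumerate}[a)]
\item if $\alpha$ is a quotient of two elements of $l_N(\Gamma)$, then $h(\alpha)\geq c'N^{-\kappa}$;
\item if $\alpha$ is computable in $N$ steps, then $h(\alpha)\geq c'N^{-2\kappa}$.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases $\alpha=A(\bg)/B(\bg)$, where $\bg\in\Gd^{2N}$, $B(\bg)\neq0$, and $A,B$ have coefficients in $K_\Gamma$.
Their total degrees are at most $1$ in a), and at most $2^N$ in b) because each step at most doubles them.
Apply Theorem \ref{thm main} to $P=BY-A$.
\end{proof}

Part a) contains \cite[Conjecture 1.4]{Plessis}.
By \cite[Theorem 1.2]{Plessis}, the degree one form is therefore equivalent, for every $\Gamma$, to the boundedness of lengths predicted in \cite[Conjecture 1.3]{Plessis}.

Theorem \ref{thm main} comes from a statement over an arbitrary base field, in which the condition on the height involves neither $s$ nor $\Delta$.
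By a \emph{radical over $E$} we mean an element of $\Qb^*$ having a positive power in $E$.

\begin{thm}\label{thm structure}
There are absolute constants $c_0,C>0$ with the following property.
Let $E\subset\Qb$ be a field containing $\mu_\infty$, let $s,d,\Delta$ be positive integers, and let $\bg=(\gamma_1,\dots,\gamma_s)$ consist of radicals over $E$.
Let $P\in E[X_1,\dots,X_s,Y]$ have degree at most $\Delta$ in each $X_i$ and at most $d$ in $Y$, with $P(\bg,Y)\neq0$.
If $\alpha\neq0$ is a root of $P(\bg,Y)$ and
\[ h(\alpha)\leq \frac{c_0}{d(\log 3d)^5}, \]
then $[E(\alpha\gamma):E]\leq(3sd\Delta)^{Cs}$ for some $\gamma\in\langle\gamma_1,\dots,\gamma_s\rangle_{\mathrm{div}}$.
\end{thm}

For a sum of $N$ radicals, this bounds a degree by $\exp(O(N\log 2N))$.
A different method shows that the primes which matter are exponentially smaller.

\begin{thm}\label{thm prime}
Let $E\subset\Qb$ be a field containing $\mu_\infty$, and let $\alpha\neq0$ be a quotient of two sums of at most $N$ radicals over $E$.
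If $h(\alpha)\leq1/500$, then every prime $\ell$ dividing $\min_{k\geq1}[E(\alpha^k):E]$ satisfies $\ell<200N\log\ell$.
\end{thm}

This is optimal up to the factor $200\log\ell$; see Remark \ref{rqu sharp}.
It yields cases of the degree one form with unbounded length.

\begin{cor}\label{cor prime}
There is $c''=c''(\Gamma)>0$ with the following property.
Let $\alpha\in L_\Gamma^*\setminus\Gd$ be a quotient of two elements of $l_N(\Gamma)$.
\begin{enumerate}[a)]
\item If $N\leq\ell/(200\log\ell)$ for every prime $\ell$ dividing $[K_\Gamma(\alpha):K_\Gamma]$, then $h(\alpha)\geq c''$.
\item If $\alpha\in K_\Gamma(\Gamma^{1/\ell})$ for some prime $\ell$, then $h(\alpha)\geq c''(\log3N)^{-\kappa}$.
\end{enumerate}
\end{cor}

Finally, for many groups, including all $\Gamma\subset\R^*$, one can keep $U(\Gamma)$ in Theorem \ref{thm plessis} and drop the bound on the length.

\begin{thm}\label{thm U}
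If every element of $\Gamma$ of modulus $1$ is a root of unity, then small points of $L_\Gamma\cap U(\Gamma)$ lie in $\Gd$.
\end{thm}

We do not prove Conjecture \ref{conj} (iii) itself for any group of positive rank.
The fields $\Q(\mu_\infty,2^{1/\ell})$ show what is missing.
All their elements have length at most $\ell$, whereas our bound is uniform only up to length $\ell/(200\log\ell)$.

Theorem \ref{thm structure} is proved in Section \ref{sec main} by reduction to a plane curve.
The curve is handled in Section \ref{sec curve} by the method of Amoroso and David \cite{ADa}, in which an auxiliary polynomial is extrapolated at translates by $p$-torsion points.
For fixed $s$ and $\Delta$, one could instead use the theorem of Amoroso and Viada \cite{AV}, but its height threshold depends on the dimension and on the total degree.
The point here is to avoid this dependence.
The passage to Theorem \ref{thm main} uses Delsinne's theorem \cite{Delsinne}.
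Theorem \ref{thm prime} is proved in Sections \ref{sec circ} and \ref{sec prime}.
There we control small singular values by the product formula, an idea familiar from L\"uck's approximation theorem \cite{Luck}, and we use the standard Fourier expression for Gowers' $U^2$ norm.

\subsection*{Notation}
For a place $v$ of a number field $M$, the absolute value $|\cdot|_v$ extends the usual one of $\Q_v$, and $n_v=[M_v:\Q_v]/[M:\Q]$.
Thus $h(x)=\sum_vn_v\log^+|x|_v$, and $\sum_vn_v\log|x|_v=0$ for $x\neq0$.

\section{Kummer theory}\label{sec kummer}
Let $E\subset\Qb$ be a field containing $\mu_\infty$, and let $\mathcal R$ be a group of radicals over $E$.
The group $G=\Gal(E(\mathcal R)/E)$ is abelian, and its continuous characters are the maps $\sigma\mapsto\sigma\gamma/\gamma$ with $\gamma\in\mathcal R$.
Every subextension of $E(\mathcal R)/E$ is generated by the elements of $\mathcal R$ that it contains.
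For $\alpha\in E(\mathcal R)^*$, put
\[ G_\alpha=\{\sigma\in G:\ \sigma\alpha/\alpha\in\mu_\infty\}. \]

\begin{lmm}\label{lmm descent}
There is $\gamma\in\mathcal R$ such that $G_\alpha$ is the stabilizer of $\eta=\alpha/\gamma$.
Moreover $[E(\eta):E]=\min_{k\geq1}[E(\alpha^k):E]$, and this integer divides $[E(\alpha):E]$.
\end{lmm}

\begin{proof}
The set $G_\alpha$ is an open subgroup, and $\sigma\mapsto\sigma\alpha/\alpha$ is a continuous character of it.
Extend this character to $G$ and write it as $\sigma\mapsto\sigma\gamma/\gamma$.
Then $G_\alpha$ fixes $\alpha/\gamma$, and any $\sigma$ fixing $\alpha/\gamma$ lies in $G_\alpha$.
The stabilizer of $\alpha^k$ is contained in $G_\alpha$ for every $k\geq 1$, with equality when $k$ is the order of the character.
\end{proof}

\begin{lmm}\label{lmm lattice}
The group $(\Gd\cap K_\Gamma)/\mu_\infty$ is free of rank $b$.
\end{lmm}

\begin{proof}
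The height induces a norm on $\Gd/\mu_\infty\simeq\Q^b$, which extends to a seminorm on $\R^b$.
As $K_\Gamma$ is abelian over a number field, the height has a positive lower bound on $K_\Gamma^*\setminus\mu_\infty$ by \cite[Theorem 1.1]{AZ}.
So our group is discrete in $\R^b$, and it contains the image of $\Gamma$.
\end{proof}

Fix representatives $u_1,\dots,u_b$ of a basis of this group, and put
\[ K_m=K_\Gamma(u_1^{1/m},\dots,u_b^{1/m}). \]
If $\gamma\in\Gd$ lies in a subextension of $L_\Gamma/K_\Gamma$ of degree dividing $m$, then $\gamma^m\in K_\Gamma$.
Every such subextension is therefore contained in $K_m$.

\begin{thm}[{Delsinne, \cite[Th\'eor\`eme 1.6]{Delsinne}}]\label{thm delsinne}
For each $n\geq1$ there are $c(n),\kappa(n)>0$ such that, if $x_1,\dots,x_n\in\Qb^*$ are multiplicatively independent and generate an extension of $\Q(\mu_\infty)$ of degree at most $D$, then
\[ h(x_1)\cdots h(x_n)\geq c(n)D^{-1}(\log 3D)^{-\kappa(n)}. \]
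\end{thm}

Put $\kappa_0=\kappa(b+1)$.
The link between such bounds and Conjecture \ref{conj} goes back to R\'emond \cite{Remond}. We need it in the following form.

\begin{prop}\label{prop coset}
There is $c_1=c_1(\Gamma)>0$ such that for all $\eta\in\Qb^*\setminus\Gd$ and $\gamma\in\Gd$,
\[ h(\eta\gamma)\geq\frac{c_1}{d\,(\log3D)^{\kappa_0}},\qquad\text{where } d=[L_\Gamma(\eta):L_\Gamma],\ D=[K_\Gamma(\eta):K_\Gamma]. \]
\end{prop}

\begin{proof}
Let $m=m_0D^2$, where $m_0$ is a large integer depending only on $\Gamma$.
The field $K_\Gamma(\eta)\cap L_\Gamma$ has degree $D/d$ over $K_\Gamma$, so it lies in $K_m$.
Hence $[K_m(\eta):K_\Gamma]\leq m^bd$.
Choose $\gamma'\in\langle u_1^{1/m},\dots,u_b^{1/m}\rangle$ with $h(\gamma/\gamma')\leq m^{-1}\sum_ih(u_i)$.

The numbers $u_1^{1/m},\dots,u_b^{1/m},\eta\gamma'$ are multiplicatively independent and lie in $K_m(\eta)$.
Apply Theorem \ref{thm delsinne} to them. The factors $m^b$ cancel, and since $d\leq\sqrt m$ we get
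\[ h(\eta\gamma')\geq \frac{c_2}{d(\log3m)^{\kappa_0}}\geq\frac{c_2}{\sqrt m\,(\log3m)^{\kappa_0}}, \]
with $c_2=c_2(\Gamma)>0$ independent of $m_0$.
If $m_0$ is large enough, then $h(\gamma/\gamma')\leq h(\eta\gamma')/2$, and so $h(\eta\gamma)\geq h(\eta\gamma')/2$.
\end{proof}

\section{Proof of Theorem \ref{thm U}}
Let $\Gamma'$ be the group generated by $\Gamma$ and its complex conjugate, and let $G'=\Gal(L_{\Gamma'}/K_{\Gamma'})$.
For $\tau\in G'$, define $\tau^*\in G'$ by $\tau^*x=\overline{\tau\overline x}$.
Let $M$ be the field of those $x\in L_\Gamma$ that satisfy $\tau x=\tau^*x$ for all $\tau\in G'$.

\begin{lmm}\label{lmm M}
Under the hypothesis of Theorem \ref{thm U}, the extension $M/K_\Gamma$ is finite.
\end{lmm}

\begin{proof}
Let $\gamma\in M\cap\Gd$ and $\tau\in G'$.
Since $\tau\overline\gamma/\overline\gamma$ is a root of unity, we have $\tau\gamma/\gamma=\tau^*\gamma/\gamma=\overline\gamma/\tau\overline\gamma$.
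Thus $\gamma\overline\gamma\in K_{\Gamma'}$.
By hypothesis, $\gamma\mapsto\gamma\overline\gamma$ therefore embeds $(M\cap\Gd)/\mu_\infty$ in $(\Gamma'_{\mathrm{div}}\cap K_{\Gamma'})/\mu_\infty$, which is finitely generated by Lemma \ref{lmm lattice}.
As $M\cap\Gd$ generates $M$ over $K_\Gamma$, the degree of $M$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm U}]
Let $\alpha\in L_\Gamma\cap U(\Gamma)$, let $\sigma,\tau\in G'$, and put $\beta=\sigma\alpha/\alpha$.
Both $\beta$ and $\tau\beta$ have modulus $1$, so $\tau^*\beta=\overline{\tau(1/\beta)}=\tau\beta$.
Thus $\rho=\tau^{-1}\tau^*$ fixes $\sigma\alpha/\alpha$.
As $G'$ is abelian, this says that $\sigma$ fixes $\rho\alpha/\alpha$.
Since $\sigma$ is arbitrary, $\rho\alpha/\alpha\in K_{\Gamma'}$.
Its norm from $K_{\Gamma'}(\alpha)$ to $K_{\Gamma'}$ is $1$, so it is a root of unity.

Apply Lemma \ref{lmm descent} with $E=K_\Gamma$ and $\mathcal R=\Gd$.
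It gives $\alpha=\eta\gamma$, with $\gamma\in\Gd$ and $\eta$ fixed by every such $\rho$, that is, $\eta\in M$.
If $\alpha\notin\Gd$, Proposition \ref{prop coset} gives $h(\alpha)\geq c_1(\log3[M:K_\Gamma])^{-\kappa_0}$.
\end{proof}

\section{Small points on a plane curve}\label{sec curve}
The \emph{width} of a nonzero Laurent polynomial in one of its variables is the difference between the largest and the smallest exponent of that variable.
A \emph{toric curve} is a set $\{(xz^a,yz^{a'}):z\in\Qb^*\}$ with $x,y\in\Qb^*$ and $(a,a')\in\Z^2\setminus\{0\}$.
All implied constants in this section are absolute.
In the next statement, it is essential that the bound on the height does not involve $A$.

\begin{prop}\label{prop curve}
There are absolute constants $c_0,C_0>0$ with the following property.
Let $A,d\geq1$, and let $f\in\Qb[X^{\pm1},Y^{\pm1}]$ be nonzero, of width at most $A$ in $X$ and at most $d$ in $Y$.
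Then $f$ has at most $C_0d^4A\log3A$ zeros $(\zeta,y)\in\mu_\infty\times\Qb^*$ that satisfy $h(y)\leq c_0d^{-1}(\log3d)^{-5}$ and lie on no toric curve on which $f$ vanishes.
\end{prop}

Let $h_2$ be the projective logarithmic height on $\Qb^n\setminus\{0\}$, with the Euclidean norm at infinite places.
For a subspace $W\subset\Qb^n$, let $h_2(W)$ be the height of its Pl\"ucker vector.
If $W$ is defined by linear forms of height at most $H$, then $h_2(W)\leq H\operatorname{codim}W$, by duality and Hadamard's inequality.
We use the absolute Siegel lemma \cite[Lemme 4.7]{DP}, a consequence of a theorem of Zhang \cite{Zhang}: if $W\neq0$, it contains a vector $F\neq0$ with
\begin{equation}\label{eq siegel}
h_2(F)\leq\frac{h_2(W)}{\dim W}+\frac12\log\dim W+1.
\end{equation}

\begin{lmm}\label{lmm curve}
There is an absolute constant $C_1\geq1$ with the following property.
Let $f\in\Qb[X,Y]$ be irreducible, of degree $A$ in $X$ and $d$ in $Y$, and assume that the differences of its exponent vectors generate $\Z^2$.
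Let $t\geq C_1\log3d$.
Then the set $S$ of zeros $(\zeta,y)\in\mu_\infty\times\Qb^*$ of $f$ with $h(y)\leq1/(dt^5)$ has at most $t^6Ad\log3A$ elements.
\end{lmm}

\begin{proof}
Note that $A,d\geq1$. Put
\[ \lambda=\lceil t^3/\log t\rceil,\quad J=\lceil\log3A\rceil,\quad T=\lambda J,\quad B=\lambda Td,\quad \mathcal L=\log(td). \]
For $C_1$ large we have $2\lambda TAd\leq t^6Ad\log3A$.
We assume that $\#S>2\lambda TAd$ and derive a contradiction.

Let $\mathcal P$ be the space of polynomials of degree less than $\lambda TA$ in $X$ and less than $B$ in $Y$.
Its dimension $n=\lambda^2T^2Ad$ satisfies $\log n\ll J\mathcal L$.
By B\'ezout's theorem on $\mathbb P^1\times\mathbb P^1$, an element of $\mathcal P$ that vanishes on $S$ is divisible by $f$.
Put $\partial_j=\frac1{j!}(\partial/\partial Y)^j$.
As $f$ does not divide $\partial_1f$, we get, for $F\in\mathcal P$ and $k\geq1$,
\begin{equation}\label{eq divisible}
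f^k\mid F\iff \partial_jF\text{ vanishes on $S$ for all }0\leq j<k.
\end{equation}
We also note that
\begin{equation}\label{eq Bh}
Bh(y)\leq\lambda^2J/t^5\leq 4Jt/(\log t)^2\qquad\text{for }(\zeta,y)\in S.
\end{equation}

\emph{The auxiliary polynomial.}
Let $W\subset\mathcal P$ be the space of multiples of $f^T$.
Then $\dim W=(1-1/\lambda)^2n$, so $\operatorname{codim}W/\dim W\ll1/\lambda$.
By \eqref{eq divisible}, $W$ is defined by the forms $F\mapsto\partial_jF(\zeta,y)$ with $j<T$ and $(\zeta,y)\in S$.
Their coefficients are the numbers $\binom kj\zeta^iy^{k-j}$ with $k<B$, and $\binom kj\leq(eB/T)^T$.
Their heights are thus at most
\[ \tfrac12\log n+T\log(e\lambda d)+Bh(y)\ll\lambda J\mathcal L. \]
By \eqref{eq siegel}, there is a nonzero $F\in W$ with $h_2(F)\ll J\mathcal L$.

\emph{Extrapolation.}
Let $p\leq t^2$ be prime, $\omega=(\omega_1,\omega_2)\in\mu_p^2$, $(\zeta,y)\in S$ and $0\leq j<J$.
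We claim that $\beta=(\partial_jF)(\omega_1\zeta,\omega_2y)$ is zero.
Work in a number field containing all the data.
Let $\|F\|_v$ be the maximum norm of the coefficients of $F$ if $v$ is finite, and their Euclidean norm otherwise.
Then $|\beta|_v\leq\epsilon_v\|F\|_v\max(1,|y|_v)^B$, where
\[ \epsilon_v=\begin{cases}\sqrt n\,(eB/J)^J&\text{if }v\mid\infty,\\ p^{-T/(2(p-1))}&\text{if }v\mid p,\\ 1&\text{otherwise.}\end{cases} \]
The first and third cases are direct.
For the second, expand $\partial_jF$ at $(\zeta,y)$.
It vanishes there to order at least $T-j\geq T/2$, and $|\omega_i-1|_v\leq p^{-1/(p-1)}$.

The function $\log x/(x-1)$ decreases, so
\[ \frac{T\log p}{2(p-1)}\geq\frac{\lambda J\log t}{t^2}\geq Jt. \]
If $\beta\neq0$, the product formula and \eqref{eq Bh} give
\[ Jt\leq h_2(F)+\tfrac12\log n+J\log(e\lambda^2d)+Bh(y)\leq O(J\mathcal L)+\frac{4Jt}{(\log t)^2}. \]
After division by $J$, this contradicts $t\geq C_1\log3d$ when $C_1$ is large. The claim is proved.

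\emph{Counting factors.}
Apply \eqref{eq divisible} to $F(\omega_1X,\omega_2Y)$.
It shows that $f(\omega_1^{-1}X,\omega_2^{-1}Y)^J$ divides $F$ for every $\omega\in\bigcup_{p\leq t^2}\mu_p^2$.
By the hypothesis on the exponents of $f$, the irreducible polynomials $f(\omega_1^{-1}X,\omega_2^{-1}Y)$ are pairwise non-proportional.
Comparing degrees in $Y$ and using Chebyshev's estimates, we obtain
\[ \frac{t^6}{\log t}\ll\sum_{p\leq t^2}(p^2-1)\leq\frac{B}{Jd}=\lambda^2\leq\frac{4t^6}{(\log t)^2}. \]
This is impossible for $C_1$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop curve}]
Put $t=C_1\log3d$ and $c_0=C_1^{-5}$, so that the condition on the height reads $h(y)\leq 1/(dt^5)$.
Let $f_1$ be an irreducible factor of $f$ in the Laurent ring, of widths $A_1$ and $d_1$.
Let $\Lambda\subset\Z^2$ be generated by the differences of its exponent vectors.
If $\Lambda$ has rank $1$, the zero set of $f_1$ is a union of toric curves and contributes nothing.

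Otherwise $\Lambda$ has a basis $(m,0),(a,k)$ with $m,k\geq1$ and $0\leq a<m$.
Its index $mk$ is at most $2A_1d_1$.
Up to a monomial, $f_1=g(X^m,X^aY^k)$, where $g$ is an irreducible polynomial whose exponent differences generate $\Z^2$.
Its degree in $Y$ is $d_1/k$, and its degree in $X$ is at most $A_1/m+d$.

The map $(\zeta,y)\mapsto(\zeta^m,\zeta^ay^k)$ has fibres of size $mk$ and multiplies the height of the second coordinate by $k$.
By Lemma \ref{lmm curve} applied to $g$, the factor $f_1$ thus contributes at most
\[ mk\cdot t^6\Bigl(\frac{A_1}{m}+d\Bigr)\frac{d_1}{k}\log\bigl(3(A+d)\bigr)\leq3t^6d^3A_1\log\bigl(3(A+d)\bigr)\ll d^4A_1\log3A \]
points. The widths $A_1$ of the various factors add up to at most $A$.
\end{proof}

\section{Proofs of Theorems \ref{thm structure} and \ref{thm main}}\label{sec main}
We keep the notation and the hypotheses of Theorem \ref{thm structure}, with $c_0$ as in Proposition \ref{prop curve}.

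Write $P(\bg,\alpha)=0$ as a sum of nonzero terms $c_{\bu,k}\bg^{\bu}\alpha^k$, where $c_{\bu,k}\in E$, and split it into minimal vanishing subsums.
Since $P(\bg,Y)\neq0$, one of these involves two different values of $k$.
Let $\mathcal E$ be its set of indices, and pick $(\bu_0,k_0),(\bu_1,k_1)\in\mathcal E$ with $k_1>k_0$.
Choose $\bd=(\delta_1,\dots,\delta_s)$ with $\delta_i^{k_1-k_0}=\gamma_i$, and put
\[ \gamma=\bd^{\bu_1-\bu_0},\qquad\eta=\alpha\gamma,\qquad \nu(\bu,k)=(k_1-k_0)(\bu-\bu_0)-(k-k_0)(\bu_1-\bu_0). \]
Then $\bd^{\nu(\bu,k)}\eta^{k-k_0}=\bg^{\bu-\bu_0}\alpha^{k-k_0}$. Hence
\begin{equation}\label{eq relation}
\sum_{(\bu,k)\in\mathcal E}c_{\bu,k}\,\bd^{\nu(\bu,k)}\eta^{k-k_0}=0,
\end{equation}
and no nonempty proper subsum vanishes.
The vectors $\nu(\bu,k)$ have coordinates bounded by $2d\Delta$ in absolute value, and $\nu(\bu_0,k_0)=\nu(\bu_1,k_1)=0$.

Let $\mathcal N\subset\Z^s$ be the group generated by the $\nu(\bu,k)$ with $(\bu,k)\in\mathcal E$.
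Put $E'=E(\bd^\nu:\nu\in\mathcal N)$ and $D=[E':E]$.
The terms of \eqref{eq relation} with $k=k_0$ have a nonzero sum.
So \eqref{eq relation} is a nontrivial equation for $\eta$ over $E'$, and
\begin{equation}\label{eq eta}
[E(\eta):E]\leq dD.
\end{equation}
It remains to bound $D$, and we may assume that $\mathcal N\neq0$.
Put $\theta=2s^2d\Delta D^{-1/s}$.

\begin{lmm}\label{lmm minkowski}
There are $\sigma\in\Gal(E'/E)$ and a nonzero homomorphism $\phi:\mathcal N\to\Q$ such that $\sigma\bd^\nu=e^{2\pi i\phi(\nu)}\bd^\nu$ for all $\nu\in\mathcal N$, and $|\phi(\nu(\bu,k))|\leq\theta$ for all $(\bu,k)\in\mathcal E$.
\end{lmm}

\begin{proof}
Let $r$ be the rank of $\mathcal N$.
Among the $\nu(\bu,k)$, choose independent vectors $\nu_1,\dots,\nu_r$ for which $I=[\mathcal N:\langle\nu_1,\dots,\nu_r\rangle]$ is maximal.
By Cramer's rule, each $\nu(\bu,k)$ is a combination of them with coefficients in $[-1,1]$.
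The integer $I$ divides every $r\times r$ minor of $(\nu_1,\dots,\nu_r)$, so $I\leq(2sd\Delta)^r$.

The action on the $\bd^\nu$ embeds $\Gal(E'/E)$ in $\Hom(\mathcal N,\Q/\Z)$.
Its preimage in $\Hom(\mathcal N,\Q)$ contains $\Hom(\mathcal N,\Z)$ with index $D$.
In the coordinates $\phi(\nu_1),\dots,\phi(\nu_r)$, this preimage is a lattice of covolume $I/D$.
By Minkowski's theorem it contains some $\phi\neq0$ with $|\phi(\nu_i)|\leq(I/D)^{1/r}\leq\theta/s$ for all $i$.
\end{proof}

Let $q\leq D$ be the order of $\sigma$, so that $q\phi$ takes integer values.
Put $\zeta=e^{2\pi i/q}$, extend $\sigma$ to $\Qb$, and set
\[ f(X,Y)=\sum_{(\bu,k)\in\mathcal E}c_{\bu,k}\,\bd^{\nu(\bu,k)}X^{q\phi(\nu(\bu,k))}(\gamma Y)^{k-k_0},\qquad y_j=\frac{\sigma^j\eta}{\gamma}. \]

\begin{lmm}\label{lmm points}
For $0\leq j<q$, we have $f(\zeta^j,y_j)=0$ and $h(y_j)=h(\alpha)$.
Moreover, $f$ vanishes on no toric curve through $(\zeta^j,y_j)$. In particular $f\neq0$.
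\end{lmm}

\begin{proof}
The number $y_j$ is $\sigma^j\alpha$ times a root of unity.
The terms of $f(\zeta^j,y_j)$, indexed by $\mathcal E$, are the images under $\sigma^j$ of those of \eqref{eq relation}.
So their sum vanishes and no nonempty proper subsum does.

Suppose that $f(\zeta^jz^a,y_jz^{a'})=0$ for all $z$.
Grouping the terms according to the power of $z$, we see that $aq\phi(\nu(\bu,k))+a'(k-k_0)$ is constant on $\mathcal E$.
Its value at $(\bu_0,k_0)$ is $0$, and its value at $(\bu_1,k_1)$ then gives $a'=0$.
Since $\phi\neq0$, we also get $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm structure}]
If $\theta\geq1$, then $D\leq(2s^2d\Delta)^s$.
Assume that $\theta<1$.
The width of $f$ is at most $A=2q\theta$ in $X$ and at most $d$ in $Y$.
We have $A\leq 2D$, and $A\geq1$ because $q\phi$ is integral and nonzero.
By Lemma \ref{lmm points} and Proposition \ref{prop curve},
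\[ q\leq C_0d^4\cdot2q\theta\log 6D,\qquad\text{that is,}\qquad D^{1/s}\leq4C_0s^2d^5\Delta\log6D. \]
Since $\log6D\leq3sD^{1/(2s)}$, we get $D\leq(12C_0s^3d^5\Delta)^{2s}$.
In both cases, \eqref{eq eta} gives $[E(\alpha\gamma):E]\leq(3sd\Delta)^{Cs}$ with $C$ absolute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Take $\kappa=\max(5,2\kappa_0)$.
We may assume that $h(\alpha)\leq c_0d^{-1}(\log3d)^{-5}$.
Theorem \ref{thm structure} with $E=K_\Gamma$ gives $\gamma\in\Gd$ such that $\eta=\alpha\gamma$ satisfies
\[ \log\bigl(3[K_\Gamma(\eta):K_\Gamma]\bigr)\ll s\log(3sd\Delta)\ll s^2\log(3d\Delta). \]
We have $\eta\notin\Gd$ and $[L_\Gamma(\eta):L_\Gamma]\leq d$.
Proposition \ref{prop coset}, applied to $\alpha=\eta\gamma^{-1}$, gives the required bound.
\end{proof}

\section{Circulant matrices}\label{sec circ}
Let $\ell$ be a prime.
Let $g_1,g_2\in\Qb[X]$ have degree less than $\ell$, at most $N$ nonzero terms each, and no zero in $\mu_\ell$.
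Put $r=g_1/g_2$ and $H=\max_{\zeta\in\mu_\ell}h(r(\zeta))$.
For $\zeta,\xi,\xi'\in\mu_\ell$, set
\[ \beta(\zeta,\xi,\xi')=\frac{r(\zeta)\,r(\zeta\xi\xi')}{r(\zeta\xi)\,r(\zeta\xi')}. \]
This section proves the following inequality.

\begin{prop}\label{prop circ}
If $\beta(\zeta,\xi,\xi')\neq1$ whenever $\xi\neq1$ and $\xi'\neq1$, then
\[ 120H+\frac{48N\log\ell}{\ell}\geq\frac12\Bigl(1-\frac1\ell\Bigr)^2. \]
\end{prop}

Let $M$ be a number field containing $\mu_\ell$ and the coefficients of $g_1$ and $g_2$.
Let $T$ be the matrix of multiplication by $r$ on $M[X]/(X^\ell-1)$ in the basis $1,X,\dots,X^{\ell-1}$.
It is circulant, with eigenvalues $r(\zeta)$.
Unless stated otherwise, sums and products over $\zeta$ range over $\mu_\ell$.

\subsection{Finite places}
For a finite place $v$ of $M$, let $m_v$ be the largest $v$-adic absolute value of a minor of $T$, the empty minor $1$ included.

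\begin{lmm}\label{lmm finite}
We have $m_v\leq|\ell|_v^{-3N/2}\prod_\zeta\max(1,|r(\zeta)|_v)$.
\end{lmm}

\begin{proof}
We write $|\cdot|$ for $|\cdot|_v$.
Let $\mathcal O$ be the ring of integers of $M_v$ and let $R=\mathcal O[X]/(X^\ell-1)$.
For $\mathcal O$-lattices $\Lambda'\subset\Lambda$ of equal rank, let $[\Lambda:\Lambda']\geq1$ be the inverse of the absolute value of the determinant of the inclusion.
The maximal minors of $(\mathrm{Id}\mid T)$ are, up to sign, the minors of $T$. Hence $m_v=[R+rR:R]$.
If $v\nmid\ell$, evaluation identifies $R$ with $\mathcal O^{\mu_\ell}$, and the lemma holds with equality.

Let $v\mid\ell$.
After scaling $g_1$ and $g_2$ by the same constant, both lie in $\mathcal O[X]$ and one of them, say $g$, has nonzero reduction.
Put $\mathfrak a=g_1R+g_2R$ and $b(\zeta)=\max(|g_1(\zeta)|,|g_2(\zeta)|)$. Then
\[ m_v=[\mathfrak a:g_2R]=\frac{1}{[R:\mathfrak a]\prod_\zeta|g_2(\zeta)|},\qquad\prod_\zeta\max(1,|r(\zeta)|)=\prod_\zeta\frac{b(\zeta)}{|g_2(\zeta)|}. \]
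So we must show that $[R:\mathfrak a]\prod_\zeta b(\zeta)\geq|\ell|^{3N/2}$.

The reduction of $g$ has at most $N$ terms, with exponents distinct modulo $\ell$.
Applying $(X\,d/dX)^j$ for $j<N$ and using a Vandermonde determinant, we see that it vanishes at $1$ to some order $w<N$.
Thus $g$ has exactly $w$ roots $\rho_1,\dots,\rho_w\in\overline{M_v}$ with $|\rho_i-1|<1$.
By Gauss's lemma, $|g(\zeta)|=\prod_i|\zeta-\rho_i|$ for $\zeta\in\mu_\ell$.
Let $\zeta_i\in\mu_\ell$ be nearest to $\rho_i$, and put $Z=\{\zeta_1,\dots,\zeta_w\}$.
The ultrametric inequality gives $|\zeta-\rho_i|\geq|\zeta-\zeta_i|$, so
\begin{equation}\label{eq outside}
\prod_{\zeta\notin Z}b(\zeta)\geq\prod_{i=1}^w\prod_{\zeta\neq\zeta_i}|\zeta-\zeta_i|=|\ell|^w.
\end{equation}

Let $R_Z$ and $\mathfrak a_Z$ be the images of $R$ and $\mathfrak a$ in $\mathcal O^Z$ under evaluation.
The square of the Vandermonde determinant of $Z$ has absolute value at least $|\ell|^w$, so $[\mathcal O^Z:R_Z]\leq|\ell|^{-w/2}$.
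Also $[\mathcal O^Z:\mathfrak a_Z]\geq\prod_{\zeta\in Z}b(\zeta)^{-1}$. Therefore
\[ [R:\mathfrak a]\geq[R_Z:\mathfrak a_Z]\geq|\ell|^{w/2}\prod_{\zeta\in Z}b(\zeta)^{-1}. \]
Together with \eqref{eq outside}, this is the required inequality.
\end{proof}

\subsection{Infinite places}
Put $\psi(x)=x^2(1-x^2)$ for $0\leq x\leq1$ and $\psi(x)=0$ for $x>1$.
For a complex matrix $A$ with singular values $s_1\geq s_2\geq\cdots$, put $\Psi(A)=\sum_i\psi(s_i)$.
For $I,J\subset\{0,\dots,\ell-1\}$, let $A_{I,J}$ denote the corresponding submatrix of an $\ell\times\ell$ matrix $A$.

For each infinite place $v$, fix an embedding $M\to\C$ inducing it, and mark images with a superscript $v$.
The matrix $T^v$ is normal.
Let $U^v$ be the unitary circulant matrix obtained by replacing each eigenvalue $z$ of $T^v$ with $z/|z|$.

\begin{lmm}\label{lmm submatrix}
For all $I$ and $J$, we have $\sum_{v\mid\infty}n_v\Psi(U^v_{I,J})\leq7\ell H+3N\log\ell$.
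\end{lmm}

\begin{proof}
Let $k$ be the rank of $T_{I,J}$ and let $\delta$ be a nonzero $k\times k$ minor of it, with $\delta=1$ if $k=0$.
For $v\mid\infty$, let $s_1,\dots,s_k$ be the nonzero singular values of $T^v_{I,J}$.
Each is at most the corresponding singular value of $T^v$, and the latter are the numbers $|r(\zeta)|_v$.
Since $\psi(x)\leq2\log(1/x)$ on $(0,1]$, we get
\[ \log|\delta|_v\leq\sum_{i=1}^k\log s_i\leq\sum_\zeta\log^+|r(\zeta)|_v-\frac12\Psi(T^v_{I,J}). \]
The product formula for $\delta$ and Lemma \ref{lmm finite} now give
\begin{equation}\label{eq T}
\sum_{v\mid\infty}n_v\Psi(T^v_{I,J})\leq2\ell H+3N\log\ell.
\end{equation}

Next, $\Psi(A)=\int_0^1\psi'(x)n_A(x)\,dx$, where $n_A(x)$ counts the singular values of $A$ greater than $x$.
Suppose that $A-A'$ has rank at most $1$ and norm at most $\epsilon$.
The inequalities of Weyl and Mirsky \cite[Theorems 3.3.16 and 3.4.5]{HJ} give $|n_A-n_{A'}|\leq1$ and $\int_0^\infty|n_A-n_{A'}|\leq\epsilon$.
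As $\int_0^1|\psi'|=1/2$ and $|\psi'|\leq2$, it follows that $|\Psi(A)-\Psi(A')|\leq\min(1/2,2\epsilon)$.

We pass from $T^v$ to $U^v$ by changing one eigenvalue $z$ at a time.
Each change has rank at most $1$ and norm $\bigl||z|-1\bigr|$, and
\[ \min\bigl(1/2,\,2\bigl||z|-1\bigr|\bigr)\leq3\log^+|z|+2\log^+|1/z|. \]
Summing over the eigenvalues and over $v$, we see that the left side of \eqref{eq T} changes by at most $5\ell H$.
\end{proof}

\begin{lmm}\label{lmm average}
Let $v\mid\infty$. The average of $\Psi(U^v_{I,J})$ over all pairs $(I,J)$ is
\[ \frac{\ell}{16}\cdot\frac1{\ell^3}\sum_{\zeta,\xi,\xi'\in\mu_\ell}\bigl(1-\cos\arg\beta(\zeta,\xi,\xi')^v\bigr). \]
\end{lmm}

\begin{proof}
Write $U=U^v$.
Let $P$ and $Q_0$ be the coordinate projections attached to $I$ and $J$, and put $Q=UQ_0U^*$, $S=2P-1$ and $S'=2Q-1$.
The singular values of $U_{I,J}$ are at most $1$, so
\[ \Psi(U_{I,J})=\tr(PQ)-\tr(PQPQ)=\frac{\ell-\tr(SS'SS')}{16}. \]
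The diagonal entries of $S$ and of $2Q_0-1$ are independent uniform signs.
Averaging $\tr(SS'SS')$ over $I$ gives $\sum_i(S'_{ii})^2$, and averaging this over $J$ gives $\sum_{i,j}|U_{ij}|^4$.

Now $U$ is the matrix of multiplication by the function $u=r^v/|r^v|$ on $\mu_\ell$.
If $u(\zeta)=\sum_{a\bmod\ell}\hat u(a)\zeta^a$, then $U_{ij}=\hat u(i-j)$.
By orthogonality of characters,
\[ \frac1\ell\sum_{i,j}|U_{ij}|^4=\sum_a|\hat u(a)|^4=\frac1{\ell^3}\sum_{\zeta,\xi,\xi'}u(\zeta)\overline{u(\zeta\xi)}\,\overline{u(\zeta\xi')}u(\zeta\xi\xi'). \]
Taking real parts gives the formula.
\end{proof}

\begin{lmm}\label{lmm cos}
If $\beta\in M^*$ and $\beta\neq1$, then $\sum_{v\mid\infty}n_v(1-\cos\arg\beta^v)\geq\frac12-2h(\beta)$.
\end{lmm}

\begin{proof}
Put $\epsilon_v=|\beta-1|_v/\max(1,|\beta|_v)$.
Then $\sum_vn_v\log\epsilon_v=-h(\beta)$, and $\epsilon_v\leq1$ for finite $v$.
Since $x\geq1+\log x$, we get $\sum_{v\mid\infty}n_v\epsilon_v^2\geq1-2h(\beta)$.
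For $v\mid\infty$ and $\rho=\min(|\beta|_v,|\beta|_v^{-1})$, we have
\[ \epsilon_v^2=(1-\rho)^2+2\rho(1-\cos\arg\beta^v)\leq\bigl|\log|\beta|_v\bigr|+2(1-\cos\arg\beta^v). \]
It remains to use $\sum_vn_v\bigl|\log|\beta|_v\bigr|=2h(\beta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop circ}]
Each $\beta(\zeta,\xi,\xi')$ has height at most $4H$, and a proportion $(1-1/\ell)^2$ of them differ from $1$.
Average Lemma \ref{lmm submatrix} over $(I,J)$ and apply Lemmas \ref{lmm average} and \ref{lmm cos}. This gives
\[ \frac12\Bigl(1-\frac1\ell\Bigr)^2-8H\leq\frac{16}{\ell}\bigl(7\ell H+3N\log\ell\bigr).\qedhere \]
\end{proof}

\section{Proof of Theorem \ref{thm prime}}\label{sec prime}
Let $\mathcal R$ be the group of all radicals over $E$, and write $\alpha=\eta\gamma$ as in Lemma \ref{lmm descent}.

\begin{lmm}\label{lmm inside}
The number $\eta$ is a quotient of two sums of at most $N$ radicals over $E$, all lying in $E(\eta)$.
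\end{lmm}

\begin{proof}
We have $\eta x_2=x_1$, where $x_1$ and $x_2\neq0$ are sums of at most $N$ radicals.
Let $\pi$ be the average over $G_\alpha$.
This map is $E(\eta)$-linear. It fixes the radicals lying in $E(\eta)$ and kills the others.
Group the terms of $x_2$ according to the character by which $G_\alpha$ acts on them.
Some group has a nonzero sum.
After dividing $x_1$ and $x_2$ by one of its terms, we have $\pi(x_2)\neq0$, and then $\eta=\pi(x_1)/\pi(x_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm prime}]
Let $\ell$ be a prime dividing $\min_k[E(\alpha^k):E]=[E(\eta):E]$.
Let $\sigma\in\Gal(E(\eta)/E)$ have order $\ell$, and let $\zeta_0$ generate $\mu_\ell$.
Write $\eta=\sum_i\rho_i/\sum_i\rho_i'$ as in Lemma \ref{lmm inside}.
Then $\sigma\rho_i=\zeta_0^{a_i}\rho_i$ and $\sigma\rho_i'=\zeta_0^{a'_i}\rho_i'$ with $0\leq a_i,a_i'<\ell$. Put
\[ g_1=\gamma\sum_i\rho_iX^{a_i},\qquad g_2=\sum_i\rho'_iX^{a'_i}. \]
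These polynomials have no zero in $\mu_\ell$.
With the notation of Section \ref{sec circ}, $r(\zeta_0^j)=\gamma\,\sigma^j\eta$ is a conjugate of $\alpha$ times a root of unity. Hence $H=h(\alpha)$.

Suppose that $\beta(\zeta_0^i,\zeta_0^j,\zeta_0^k)=1$ with $\ell\nmid jk$.
Then $\sigma^j\eta/\eta$ is fixed by $\sigma^k$, hence by $\sigma$.
The product of its images under $\langle\sigma\rangle$ is $1$, so it lies in $\mu_\ell$.
Any extension of $\sigma^j$ to $E(\mathcal R)$ then lies in $G_\alpha$ and fixes $\eta$, which is absurd.

So Proposition \ref{prop circ} applies.
If $\ell\geq200N\log\ell$, then $\ell>1000$, and we get $120h(\alpha)\geq0.499-0.24$.
This contradicts $h(\alpha)\leq1/500$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor prime}]
We may assume that $h(\alpha)\leq1/500$.
Write $\alpha=\eta\gamma$ as in Lemma \ref{lmm descent}, with $E=K_\Gamma$ and $\mathcal R=\Gd$, and put $D=[K_\Gamma(\eta):K_\Gamma]$.
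Then $D$ divides $[K_\Gamma(\alpha):K_\Gamma]$.
By Theorem \ref{thm prime}, each prime factor $\ell$ of $D$ satisfies $\ell<200N\log\ell$, and hence $\ell\leq(200N)^2$.
In case a) this forces $D=1$.
In case b), $D$ divides $\ell^b$, so $D\leq(200N)^{2b}$.
Proposition \ref{prop coset} gives both bounds.
\end{proof}

\begin{rqu}\label{rqu sharp}
The conclusion of Theorem \ref{thm prime} cannot be improved to $\ell<N$, whatever positive constant replaces $1/500$.
Let $\ell$ be an odd prime, let $n>\ell$, and let $\alpha$ be a root of $X^n-X-1$.
Then $h(\alpha)\leq(\log2)/(n-1)$.
This polynomial is known to have Galois group $S_n$ over $\Q$, hence $A_n$ over $\Q(\mu_\infty)$.
Let $E\supset\Q(\mu_\infty)$ be the fixed field of an $\ell$-cycle that moves $\alpha$.
Then $E(\alpha)/E$ is cyclic of degree $\ell$, so $\alpha$ is a sum of at most $\ell$ radicals over $E$.
No positive power of $\alpha$ lies in $E$.
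Otherwise, by double transitivity, all the roots would have the same modulus, necessarily $1$, although one of them is real and greater than $1$.
\end{rqu}

\end{document}
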